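\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\NN}{\mathbb N}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The largest multiplicity in a product set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, uniformly in $N$ and $g$, the order of the largest value of $|A||B|$ for sets $A,B\subset[N]:=\{1,\dots,N\}$ such that no integer has more than $g$ representations $ab$ with $a\in A$, $b\in B$. Together with a result on partitions of $[N]$, this gives the optimal exponents in three theorems of Erd\H os and Szemer\'edi from 1976. For example, two sets of positive density always represent some integer at least $(\log N)^{\log 2-o(1)}$ times, and $\log 2$ cannot be increased.
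\end{abstract}

\maketitle

\section{Introduction}

Given finite sets $A,B\subset\NN$, let $R(A,B)$ be the maximum over $n$ of the number of pairs $(a,b)\in A\times B$ with $ab=n$, and put
\[
F(N,g)=\max\{|A||B| : A,B\subset[N],\ R(A,B)\le g\}.
\]
Szemer\'edi \cite{Sz} proved the conjecture of Erd\H os that $F(N,1)\ll N^2/\log N$. Erd\H os and Szemer\'edi \cite{ES} gave a simpler proof and established three further results, each with an exponent that was left undetermined. In our notation, the results and the problems they leave are these.
\begin{enumerate}
\item For fixed $g$, $F(N,g)\ll_g N^2(\log\log N)^{f(g)}/\log N$. What is the least admissible $f(g)$?
\item If $A,B\subset [N]$ and $|A|,|B|\gg N$, then $R(A,B)\ge(\log N)^{\alpha}$ for large $N$. How large can $\alpha$ be taken?
\item If in addition $A\cup B=[N]$, then $R(A,B)\ge(\log N)^{\beta\log\log N}$ for large $N$. How large can $\beta$ be taken?
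\end{enumerate}

We show that $f(g)=\lfloor\log g/\log 2\rfloor$, and that the suprema of the admissible $\alpha$ and $\beta$ are $\log 2$ and $1/2$. The first two answers come from an estimate valid for all $g$.

\begin{thm}\label{main}
Let $N\ge3$, $g\ge1$ and $k=\lfloor\log g/\log2\rfloor$. Then, with absolute implied constants,
\[
F(N,g)\asymp\frac{N^2}{\log N}\sum_{j=0}^k\frac{(\log\log N)^j}{j!}.
\]
\end{thm}

Thus for fixed $g$ the order is $N^2(\log\log N)^k/\log N$. We know of no earlier determination of this order for any $g\ge2$. The corresponding problem for a single set and fixed $g$ was solved by Erd\H os \cite{Er64}, and there too the answer changes at the powers of $2$. When $F(N,g)$ is comparable to $N^2$ we obtain an asymptotic formula, in terms of the standard normal distribution function $\Phi$.

\begin{thm}\label{gauss}
As $N\to\infty$, uniformly in $g\ge1$ and with $k$ as above,
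\[
\frac{F(N,g)}{N^2}=\Phi\left(\frac{k-\log\log N}{\sqrt{\log\log N}}\right)+o(1).
\]
\end{thm}

It follows that if $A,B\subset[N]$ and $|A|,|B|\ge cN$, then
\[
R(A,B)\ge(\log N)^{\log2}\exp\big\{-O_c(\sqrt{\log\log N})\big\}.
\]
On the other hand, intersecting two extremal sets gives a set $A\subset[N]$ with $|A|\sim N$ and $R(A,A)\le(\log N)^{\log2+o(1)}$. For comparison, the inequality $R(A,B)\ge|A||B|/|AB|$, where $AB$ is the product set, gives the exponent $0.086\ldots$ by the multiplication table estimate of \cite{Er60}. It gives $\log4-1=0.386\ldots$ if one first discards the integers with an abnormal number of prime factors. The lower bound for $|AB|$ of Pomerance and S\'ark\"ozy \cite{PS} shows that counting the products of dense sets can give no more than this.

\begin{thm}\label{partition}
Fix $0<c<1$ and let $N$ be large. If $A\cup B=[N]$ and $|A|,|B|\ge cN$, then
\[
\log R(A,B)\ge\tfrac12(\log\log N)^2-O_c\big((\log\log N)^{3/2}\big).
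\]
Moreover, there is a set $A\subset[N]$ of size $\lceil cN\rceil$ with
\[
\log R(A,[N])\le\tfrac12(\log\log N)^2+O_c\big((\log\log N)^{3/2}\big).
\]
\end{thm}

The shape of Theorem \ref{main} has a heuristic explanation. Suppose that $a\in A$ and $b\in B$ share $h$ prime factors, and that these can be traded independently for nearby primes without leaving either set. Then some integer has $2^h$ representations; configurations of this kind go back to \cite{Er64}. So the condition $R(A,B)<2^{k+1}$ should act like the condition that $\gcd(a,b)$ always has at most $k$ prime factors. If divisibility by distinct primes were independent, the Ahlswede--Daykin inequality \cite{AD} would then bound the product of the two densities by the probability that an integer has at most $k$ prime factors. We prove the upper bound by an induction over blocks of primes, whose algebraic step is modelled on the proof of that inequality.

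For the lower bound, $B$ consists of integers with about $k$ prime factors and $A$ of integers with few pairs of close divisors. We count such pairs by bounding the number of prime factors below each height and inserting an exponential weight. This technique is used by Erd\H os and Hall \cite{EH} for close divisors and by Ford \cite[Lemma 3.2]{Fo} for multiplicative energy.

\section{Preliminaries}

Throughout, $p$ and $q$ are primes, $N$ is large, and $L=\log\log N$. (For bounded $N$, Theorem \ref{main} is trivial.) We write $P^+(n)$ for the largest prime factor of $n$, with $P^+(1)=1$. The number of prime factors of $n$, counted with multiplicity, is $\Omega(n)$, and $\Omega(n,t)$ counts those that are at most $t$. For fixed $0<\lambda<2$ we have (see \cite[Chapter 0]{HT})
\begin{equation}\label{tilt}
\sum_{n\le x}\lambda^{\Omega(n,t)}\ll x\big(\log(2\min(x,t))\big)^{\lambda-1}\qquad(x,t\ge1).
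\end{equation}
We also use the estimates of Chebyshev and Mertens, the prime number theorem, the Tur\'an--Kubilius inequality, the Erd\H os--Kac theorem for $\Omega$, and the fundamental lemma of the sieve; see \cite{Te}. The last of these states that the number of $\ell\le x$ with no prime factor $\le y$ is asymptotic to $x\prod_{p\le y}(1-1/p)$ as $\log x/\log y\to\infty$.

Let
\[
\Pi(M,k)=e^{-M}\sum_{j=0}^k\frac{M^j}{j!},
\]
so that Theorem \ref{main} reads $F(N,g)\asymp N^2\Pi(L,k)$. Clearly $\Pi(M,k)\le e^{L-M}\Pi(L,k)$ for $0<M\le L$. By the central limit theorem, uniformly in $k$,
\begin{equation}\label{clt}
\Pi(M,k)=\Phi\big((k-L)/\sqrt L\big)+o(1)\qquad\text{if }M=L+o(\sqrt L).
\end{equation}

Put $y_j=\exp\exp(j^{1/3})$, let $\cP_j$ be the set of primes in $(y_j,y_{j+1}]$, and let
\[
\mu_j=\sum_{p\in\cP_j}\frac1p\asymp j^{-2/3}.
\]
We use these blocks for $s\le j<J$, where the integer $s$ always exceeds a large absolute constant. By Mertens' estimate,
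\begin{equation}\label{M}
M:=\sum_{s\le j<J}\frac{\mu_j}{1-\mu_j}=J^{1/3}-s^{1/3}+O(s^{-1/3}).
\end{equation}
Cut $(y_j,y_{j+1}]$ into intervals whose endpoints have ratio between $1+1/(2j)$ and $1+1/j$. This partitions $\cP_j$ into \emph{cells} $I$. Since $j=(\log\log y_j)^3$, the prime number theorem with its classical error term shows that each cell satisfies
\begin{equation}\label{cell}
I\subset(z,(1+1/j)z]\ \text{ for some }z,\qquad |I|\ge y_j^{1/2}.
\end{equation}

\begin{lem}\label{walk}
Let $\xi_j\in\{0,1\}$, $s\le j<J$, be independent random variables with $\PP(\xi_j=1)=\mu_j$. Put $\kappa_j=\lceil1.2j^{1/3}\rceil$, $Z_s=0$ and $Z_{j+1}=\min(Z_j+\xi_j,\kappa_j)$. Then for every integer $k\ge0$,
\[
\PP(Z_J\le k)\le(1+O(s^{-1/3}))\,\Pi(M,k).
\]
\end{lem}

\begin{proof}
Let $S_j=\xi_s+\dots+\xi_j$ and $S=S_{J-1}$. If $Z_J\ne S$, there is a last $j$ with $Z_j+\xi_j>\kappa_j$. For this $j$ we have $S_j>\kappa_j$ and $Z_J=\kappa_j+S-S_j$. Hence
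\[
\PP(Z_J\le k)\le\PP(S\le k)+\sum_j\PP(S_j>\kappa_j)\,\PP(S-S_j\le k-\kappa_j).
\]
As $\E S_j\le j^{1/3}$,
\[
\PP(S_j>\kappa_j)\le1.2^{-\kappa_j}e^{0.2\,\E S_j}\le\exp(-0.01j^{1/3})\le\tfrac12 .
\]
By independence, this also gives $\PP(S-S_j\le k-\kappa_j)\le2\PP(S\le k)$. Therefore $\PP(Z_J\le k)\le(1+O(s^{-1/3}))\PP(S\le k)$. Finally,
\[
\PP(S=i)\le\frac{M^i}{i!}\prod_j(1-\mu_j)\le\frac{M^i}{i!}\exp\{-M+O(s^{-1/3})\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

For $T\ge3$ define
\begin{equation}\label{W}
W_T(a)=\sum_{\substack{uv\mid a,\ \gcd(u,v)=1\\ uv>T,\ 1/2<u/v<2}}2^{-\Omega(uv)/2}(\log uv)^{1/50},
\end{equation}
the sum being over ordered pairs. Call a set \emph{$T$-short} if it lies in $(Y,(1+1/T)Y]$ for some $Y>0$. We shall
\begin{enumerate}
\item[(i)] prove a weighted form of the upper bound, which also serves for Theorem \ref{gauss};
\item[(ii)] show that $W_T(a)$ is usually small, and that this limits $R(A,B)$ whenever the elements of $B$ have few prime factors;
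\item[(iii)] construct enough integers with a given number of prime factors.
\end{enumerate}

\begin{lem}\label{upper}
Let $\nu:\NN\to[0,\infty)$ satisfy $\sum_{\ell\le x}\nu(\ell)\le x$ for all $x>0$. Let $J>s$, let $M$ be given by \eqref{M}, and put
\[
\nu_J(a)=\sum_{n\ell=a,\ P^+(n)\le y_J}\nu(\ell).
\]
If $A,B\subset[N]$ and $R(A,B)<2^{k+1}$, then
\[
\sum_{a\in A}\nu_J(a)\sum_{b\in B}\nu_J(b)\le(1+O(s^{-1/3}))\,N^2\,\Pi(M,k)\prod_{p\le y_J}\Big(1-\frac1p\Big)^{-2}.
\]
\end{lem}

\begin{lem}\label{close}
There is an absolute $c_1>0$ such that, uniformly for $T\ge3$, only $O(N(\log T)^{-c_1})$ integers $a\le N$ have $W_T(a)\ge1$.
\end{lem}

\begin{lem}\label{mult}
Let $h$ be an integer. Suppose that $W_T(a)<1$ for all $a\in A$, that $B$ is $T$-short, and that $\Omega(b)\le h$ for all $b\in B$. Then $R(A,B)\le2^{h+1}$.
\end{lem}

\begin{lem}\label{sets}
For each integer $0\le j\le L$ there is a set $\cM_j$ of squarefree integers $m\le N^{1/4}$ with $\Omega(m)=j$ such that
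\[
\sum_{m\in\cM_j}\frac1m\gg\frac{L^j}{j!}.
\]
If $j\le L/1000$, we may also require that $\Omega(u)\le\frac1{50}\log\log u$ for every divisor $u>1$ of an element of $\cM_j$.
\end{lem}

We first deduce the theorem. For the upper bound, note that $g<2^{k+1}$. Let $s$ be a large constant, let $J$ be least with $y_J\ge N$, and let $\nu$ be half the von Mangoldt function. Then $\nu_J(a)=\frac12\log a$ for $a\le N$. Also $\log y_J\sim\log N$ and $L-O(1)\le M\le L$. We may assume that $|A|,|B|\ge2\sqrt N$, so that $\sum_{a\in A}\log a\ge\frac14|A|\log N$, and likewise for $B$. Lemma \ref{upper} now gives $|A||B|\ll N^2\Pi(L,k)$.

For the lower bound, let
\[
A=\{a\le N: W_T(a)<1,\ P^+(a)\le N^{2/3}\}.
\]
The second condition excludes at most $(\log\frac32+o(1))N$ integers, so by Lemma \ref{close} we can fix $T$ such that $|A|\ge N/2$. Let
\[
B_j=\{mp: m\in\cM_j,\ N/2<mp\le(1+1/T)N/2\}.
\]
Here $p>N^{2/3}$, and the prime number theorem gives $|B_j|\gg NL^j/(j!\log N)$.

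If $k>L/1000$, put $k'=\min(k,\lfloor L\rfloor)$ and $B=\bigcup_{j\le k'-2}B_j$. Lemma \ref{mult} with $h=k-1$ gives $R(A,B)\le2^k\le g$. Since $k'\asymp L$ and $\Pi(L,\lfloor L\rfloor)\gg1$,
\[
|B|\gg N\,\Pi(L,k'-2)\gg N\,\Pi(L,k')\gg N\,\Pi(L,k).
\]

For smaller $k$ we cannot afford to lose a factor of $2$ in $R(A,B)$, and we use the following observation.
\begin{quote}
$(*)$ Let $b\ne b'$ be divisors of $a_0b_0$ lying in a $T$-short set, with $\gcd(b,b_0)=\gcd(b',b_0)$. If $b/b'=u/v$ in lowest terms, then $u,v>T$ and the pair $(u,v)$ occurs in the sum $W_T(a_0)$.
\end{quote}
Indeed, let $e$ be the common value of the two greatest common divisors. Then $b/e$ is coprime to $b_0/e$, so it divides $a_0$, and the same is true of $b'/e$. Thus $u$ and $v$ divide $a_0$, and hence so does $uv$. The ratio of the larger of $u,v$ to the smaller is less than $1+1/T$, which forces $u,v>T$.

Now let $k\le L/1000$ and $B=B_k$. Consider $n=a_0b_0$ with $a_0\in A$ and $b_0=m_0p\in B$. As $p$ is the only prime factor of $n$ above $N^{2/3}$, it divides every $b\in B$ that divides $n$. So $\gcd(b,b_0)$ takes at most $2^k$ values for such $b$. If two of them gave the same value, $(*)$ would supply a pair $(u,v)$ of divisors of elements of $\cM_k$, and then
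\[
W_T(a_0)\ge2^{-\Omega(uv)/2}(\log uv)^{1/50}\ge(\log uv)^{(1-\log2)/50}\ge1,
\]
a contradiction. Hence $R(A,B)\le2^k\le g$. In this range $\sum_{j\le k}L^j/j!\le2L^k/k!$, so again $|B|\gg N\,\Pi(L,k)$. This proves Theorem \ref{main}, subject to the four lemmas.

\medskip

The proof of Lemma \ref{upper} needs some definitions. Fix $J$ and $\nu$. For $s\le j\le J$, a \emph{point of level $j$} is a pair $a=(n,\ell)\in\NN^2$ in which all prime factors of $n$ lie in $(y_j,y_J]$. Its \emph{size} is $n\ell$, its \emph{weight} is $\nu(\ell)$, and we write $da=(dn,\ell)$. If $\cA$ is a finite set of points of level $j$, with total weight $w(\cA)$ and largest size $X$, put
\[
\sigma_j(\cA)=\frac{w(\cA)}{V_jX},\qquad V_j=\prod_{y_j<p\le y_J}\Big(1-\frac1p\Big)^{-1},
\]
and put $\sigma_j(\emptyset)=0$. The points of $\cA$ with a given $n$ have total weight at most $X/n$, so $\sigma_j(\cA)\le1$.

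Let $\cA,\cB$ be finite sets of points of level $j$. An \emph{$h$-cube} in $(\cA,\cB)$ consists of points $a,b$ of level $j$ and $2h$ distinct primes $p_1,q_1,\dots,p_h,q_h$ in $(y_j,y_J]$ such that
\[
ma\in\cA\ \text{ and }\ mb\in\cB\qquad\text{whenever }m=r_1\cdots r_h,\ r_i\in\{p_i,q_i\}.
\]
In particular, there is a $0$-cube exactly when both sets are nonempty. For $0<\delta\le1$, say that $(\cA,\cB)$ is \emph{$(h,\delta)$-covered} if there is a random pair $(\cA^*,\cB^*)$ of finite sets of points of level $j$, never containing an $h$-cube, such that
\[
\PP(a\in\cA^*,\ b\in\cB^*)\ge\delta\qquad\text{for all }a\in\cA,\ b\in\cB.
\]
Let $G_j(h,\delta)$ be the supremum of $\sigma_j(\cA)\sigma_j(\cB)$ over all $(h,\delta)$-covered pairs of level $j$. It is at most $1$, it is nonincreasing in $\delta$, and $G_j(0,\delta)=0$.

\begin{lem}\label{step}
Let $s\le j<J$ and $h\ge1$. Then $G_j(h,\delta)\le G_{j+1}(h,\delta)$. If $\delta\ge2jy_j^{-1/2}$, then also
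\[
G_j(h,\delta)\le(1+O(j^{-4/3}))\Big\{(1-\mu_j)G_{j+1}\Big(h,\frac\delta j\Big)+\mu_jG_{j+1}\Big(h-1,\frac{\delta^2}{2j^2}\Big)\Big\},
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $(\cA,\cB)$ be $(h,\delta)$-covered by $(\cA^*,\cB^*)$, where $\cA$ and $\cB$ are nonempty with largest sizes $X$ and $Y$. Let $d,e$ run over the positive integers composed of primes from $\cP_j$, and write
\[
\mu=\mu_j,\qquad V=\sum_d\frac1d=\frac{V_j}{V_{j+1}}=1+\mu+O(\mu^2).
\]
For a set $\mathcal C$ of points of level $j$, let $\mathcal C_d$ be the set of points $a$ of level $j+1$ with $da\in\mathcal C$. Put
\[
\alpha_d=\frac{w(\cA_d)}{V_{j+1}X}\le\frac{\sigma_{j+1}(\cA_d)}d,\qquad
\beta_e=\frac{w(\cB_e)}{V_{j+1}Y}\le\frac{\sigma_{j+1}(\cB_e)}e .
\]
The pair $(\cA_d,\cB_e)$ is $(h,\delta)$-covered by $(\cA^*_d,\cB^*_e)$. Therefore
\begin{equation}\label{split}
V^2\sigma_j(\cA)\sigma_j(\cB)=\sum_{d,e}\alpha_d\beta_e,\qquad\alpha_d\beta_e\le\frac{G_{j+1}(h,\delta)}{de},
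\end{equation}
which proves the first assertion.

For the second, write $G=G_{j+1}(h,\delta/j)$ and $G'=G_{j+1}(h-1,\delta^2/(2j^2))$. By the first assertion we may assume that $G'<G$. We claim that for each cell $I\subset\cP_j$, with $z$ as in \eqref{cell},
\begin{equation}\label{claim}
\sum_{p\in I}(\alpha_p\beta_1+\alpha_1\beta_p)\le\frac{|I|}z\Big(G+G'+\frac{4G}j\Big).
\end{equation}
The sum of $|I|/z$ over all cells is at most $(1+1/j)\mu$. The terms of \eqref{split} in which $de$ is not prime contribute at most $(V^2-2\mu)G=(1+O(\mu^2))G$. So \eqref{claim} implies
\[
V^2\sigma_j(\cA)\sigma_j(\cB)\le(1+\mu)G+\mu G'+O(j^{-4/3}G),
\]
and the lemma follows on multiplying by $V^{-2}=1-2\mu+O(\mu^2)$.

To prove \eqref{claim}, let $\phi(a)$ be the proportion of $p\in I$ for which $a\in\cA_p$. For $0<t\le1$ put
\[
\cA(t)=\{a:\phi(a)\ge t\},\qquad\alpha(t)=\frac{z\,w(\cA(t))}{V_{j+1}X}\le\sigma_{j+1}(\cA(t)).
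\]
The inequality holds because all points of $\bigcup_{p\in I}\cA_p$ have size at most $X/z$. Define $\cB(t)$ and $\beta(t)$ in the same way. The left side of \eqref{claim} equals
\begin{equation}\label{integral}
\frac{|I|}z\int_0^1\big(\alpha(t)\beta_1+\alpha_1\beta(t)\big)\,dt.
\end{equation}
All random choices below are uniform, and independent of each other and of $(\cA^*,\cB^*)$.

\emph{The range $t<1/j$.} Given $p_1,\dots,p_j\in I$, let $\mathcal U=\cA_{p_1}\cup\dots\cup\cA_{p_j}$. The pair $(\mathcal U,\cB_1)$ is $(h,\delta/j)$-covered by $(\cA^*_{p_i},\cB_1^*)$ with $i$ random, and so
\[
\frac{z\,w(\mathcal U)}{V_{j+1}X}\,\beta_1\le G.
\]
If the $p_i$ are now chosen at random, a point $a$ lies in $\mathcal U$ with probability $1-(1-\phi(a))^j\ge\frac j2\min(\phi(a),1/j)$. Taking expectations gives $\int_0^{1/j}\alpha(t)\beta_1\,dt\le2G/j$. By symmetry, this range contributes at most $4G/j$ to the integral in \eqref{integral}.

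\emph{The range $1/j\le t\le1$.} Put $t'=1+1/j-t$, which runs over the same range. The pair $(\cA(t),\cB_1)$ is $(h,\delta/j)$-covered by $(\cA_p^*,\cB_1^*)$ with $p\in I$ random. This and its mirror image give
\begin{equation}\label{two}
\alpha(t)\beta_1\le G,\qquad\alpha_1\beta(t')\le G.
\end{equation}
Next choose $p,q\in I$ at random and form the pair
\[
(\cA_p^*\cap\cA_q^*,\ \cB_p^*\cap\cB_q^*),
\]
replacing it by $(\emptyset,\emptyset)$ if $p=q$. It has no $(h-1)$-cube, since adjoining $p,q$ to one would give an $h$-cube in $(\cA^*,\cB^*)$. Let $a\in\cA(t)$ and $b\in\cB(t')$. As $t+t'=1+1/j$, at least $|I|/j$ primes $p\in I$ satisfy both $pa\in\cA$ and $pb\in\cB$. Hence the proportion $\zeta$ of $p\in I$ with $pa\in\cA^*$ and $pb\in\cB^*$ satisfies $\E\zeta\ge\delta/j\ge2/|I|$, by \eqref{cell}. The new random pair contains $(a,b)$ with probability
\[
\E\big(\zeta^2-\zeta/|I|\big)\ge\tfrac12(\E\zeta)^2\ge\frac{\delta^2}{2j^2}.
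\]
Thus $\alpha(t)\beta(t')\le G'$. By \eqref{two} we have $(G-\alpha(t)\beta_1)(G-\alpha_1\beta(t'))\ge0$, and by \eqref{split} we have $\alpha_1\beta_1\le G$. It follows that
\[
\alpha(t)\beta_1+\alpha_1\beta(t')\le G+\frac{\alpha_1\beta_1\,\alpha(t)\beta(t')}G\le G+G'.
\]
Integrating over $t$ completes the proof of \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Let $\delta_{j,i}=\exp(-2^ij^2)$, and note that
\[
\delta_{j+1,i}\le\frac{\delta_{j,i}}j,\qquad\delta_{j+1,i+1}\le\frac{\delta_{j,i}^2}{2j^2}.
\]
Put $\Gamma_j(i)=G_j(k+1-i,\delta_{j,i})$ for $0\le i\le k$, and $\Gamma_j(i)=0$ for $i>k$. Lemma \ref{step} always gives $\Gamma_j(i)\le\Gamma_{j+1}(i)$. If $i<\kappa_j$, then $2^i\le(\log y_j)^{0.84}$, so that $\delta_{j,i}\ge2jy_j^{-1/2}$, and the same lemma gives
\[
\Gamma_j(i)\le(1+O(j^{-4/3}))\big\{(1-\mu_j)\Gamma_{j+1}(i)+\mu_j\Gamma_{j+1}(i+1)\big\}.
\]
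Use the first inequality when $Z_j=\kappa_j$ and the second when $Z_j<\kappa_j$. We obtain $\E\Gamma_j(Z_j)\le(1+O(j^{-4/3}))\E\Gamma_{j+1}(Z_{j+1})$. Since $\E\Gamma_J(Z_J)\le\PP(Z_J\le k)$, Lemma \ref{walk} yields
\begin{equation}\label{Gamma}
\Gamma_s(0)\le(1+O(s^{-1/3}))\,\Pi(M,k).
\end{equation}

For $P^+(d)\le y_s$, let $\cA^{(d)}$ be the set of points $(n,\ell)$ of level $s$ with $dn\ell\in A$, and define $\cB^{(e)}$ likewise. Then $\sum_{a\in A}\nu_J(a)=\sum_dw(\cA^{(d)})$. A $(k+1)$-cube in $(\cA^{(d)},\cB^{(e)})$ would give integers $a',b'$ with $ma'\in A$ and $mb'\in B$ for all $2^{k+1}$ products $m$. With $Q=\prod p_iq_i$, we would have $2^{k+1}$ distinct representations
\[
Qa'b'=(ma')\cdot\big((Q/m)b'\big),
\]
contrary to hypothesis. So this pair is $(k+1,1)$-covered by itself, whence
\[
w(\cA^{(d)})\,w(\cB^{(e)})\le\Gamma_s(0)\,\frac{V_s^2N^2}{de}.
\]
Now sum over $d$ and $e$ and apply \eqref{Gamma}.
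\end{proof}

\begin{proof}[Proof of Lemma \ref{close}]
We may assume that $T<N$. Put $C=\frac1{200}\log\log T$, and call $a$ \emph{regular} if
\[
\Omega(a,t)\le1.1\log\log t+C\qquad(t\ge3).
\]
An irregular $a$ satisfies $\Omega(a,\exp e^i)>1.1(i-1)+C$ for some integer $i\ge1$. Since $1.1\log1.1>0.1$, \eqref{tilt} shows that the number of irregular $a\le N$ is
\[
\ll N\sum_{i\ge1}1.1^{-1.1i-C}e^{0.1i}\ll1.1^{-C}N.
\]

We next sum $W_T(a)$ over the regular $a\le N$. Group the pairs in \eqref{W} according to the power of two $U\ge4$ with $U/2<\max(u,v)\le U$. Then $U^2/8<uv\le U^2$, so $\sqrt T<U<\sqrt{8N}$. If $a=uvm$ is regular, then
\[
1\le2^C(\log U)^{1.1\log2}\,2^{-\Omega(uv)-\Omega(m,U)}.
\]
By \eqref{tilt}, the contribution of $U$ is therefore
\begin{align*}
&\ll2^C(\log U)^{1.1\log2+0.02}\Big(\sum_{u\le U}2^{-3\Omega(u)/2}\Big)^2\sum_{m\le8N/U^2}2^{-\Omega(m,U)}\\
&\ll2^CN(\log U)^{-0.51}\Big\{(\log U)^{-1/2}+\big(\log(16N/U^2)\big)^{-1/2}\Big\},
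\end{align*}
because $1.1\log2+0.02+2^{-1/2}-2=-0.5104\ldots$. For $U\le N^{1/3}$ the second term in braces is at most the first. Its total contribution for $U>N^{1/3}$ is $O(2^CN(\log N)^{-0.01})$. Hence
\[
\sum_{\substack{a\le N\\ a\text{ regular}}}W_T(a)\ll2^CN(\log T)^{-0.01}\le N(\log T)^{-0.005},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mult}]
We use induction on $h$; if $h<0$ then $B$ is empty. Let $n=a_0b_0$ with $a_0\in A$ and $b_0\in B$, let $D=\{b\in B:n/b\in A\}$, and put $r=|D|$. As $b_0$ has at most $2^h$ divisors, the Cauchy--Schwarz inequality shows that at least $r^2/2^h$ pairs $(b,b')\in D^2$ satisfy $\gcd(b,b_0)=\gcd(b',b_0)$.

Exactly $r$ of these pairs have $b=b'$. By $(*)$, each of the others has $b/b'=u/v$ for some pair $(u,v)$ occurring in $W_T(a_0)$. Fix $(u,v)$, so that either of $b,b'$ determines the other. The set $\{b/u:b\in B,\ u\mid b\}$ is $T$-short, and its elements have at most $h-\Omega(u)<h$ prime factors. By induction, $D$ contains at most $2^{h+1-\Omega(u)}$ multiples of $u$, and similarly at most $2^{h+1-\Omega(v)}$ multiples of $v$. So $(u,v)$ accounts for at most $2^{h+1-\Omega(uv)/2}$ pairs. Consequently
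\[
r^2/2^h\le r+2^{h+1}W_T(a_0)\le r+2^{h+1},
\]
which gives $r\le2^{h+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sets}]
Let $H=\sum_{p\le N^{1/20}}1/p=L+O(1)$. Choose $j$ primes up to $N^{1/20}$ independently, taking $p$ with probability $1/(pH)$, and let $m$ be their product. Two of them coincide with probability at most $\frac12(j/H)^2\sum_pp^{-2}<\frac14$. Since $\E\log m\le(\frac1{20}+o(1))\log N$, we also have $\PP(m>N^{1/4})<\frac14$. If $j\le L/1000$, then for each $i\ge1$ the probability that $i$ or more of the primes are at most $\exp\exp(50i)$ is at most
\[
\frac{j^i}{i!}\Big(\frac{51i}H\Big)^i\le\Big(\frac{51ej}H\Big)^i\le7^{-i}.
\]
When none of these last events occurs, every divisor of $m$ with $i\ge1$ prime factors exceeds $\exp\exp(50i)$.

Thus $m$ has all the required properties with probability at least $1/3$; let $\cM_j$ be the set of such values. Each is taken with probability $j!/(mH^j)$, so $\sum_{m\in\cM_j}1/m\ge H^j/(3\,j!)\gg L^j/j!$.
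\end{proof}

\section{Proof of Theorem \ref{gauss}}

For the upper bound we apply Lemma \ref{upper} with a different weight. Take $s=\lfloor L\rfloor$, let $J$ be least with $y_J\ge N^{1/L}$, and write $y=y_J$. Then $\log y\sim(\log N)/L$, and $M=L+O(L^{1/3})$ by \eqref{M}. Fix $0<\varepsilon<1$ and put
\[
\theta=(1-\varepsilon)\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}.
\]
Let $\nu(\ell)=\theta$ if $\ell>\sqrt N$ and $\ell$ has no prime factor $\le y$, and let $\nu(\ell)=0$ otherwise. By the fundamental lemma, $\nu$ is admissible for large $N$.

Let $d(a)$ be the largest divisor of $a$ composed of primes $\le y$. Then $\nu_J(a)=\theta$ unless $a\le N^{3/4}$ or $d(a)>N^{1/4}$. Since $\sum_{a\le N}\log d(a)\ll N\log y$, there are $O(N/L)$ such exceptions $a\le N$. So if $R(A,B)\le g$, Lemma \ref{upper} gives
\[
|A||B|\le\big((1-\varepsilon)^{-2}\,\Pi(M,k)+o(1)\big)N^2.
\]
As $\varepsilon$ is arbitrary, the upper bound follows from \eqref{clt}.

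For the lower bound take $T=L$, $h=k-\lceil4\log L\rceil$, and
\[
A=\{a\le N:W_T(a)<1\},\qquad B=\{N/L<b\le N:\Omega(b)\le h\}.
\]
Lemma \ref{close} gives $|A|\sim N$. By the Erd\H os--Kac theorem, $|B|/N=\Phi((k-L)/\sqrt L)+o(1)$ uniformly in $k$. Finally, $B$ is a union of at most $L^2$ sets that are $T$-short, so Lemma \ref{mult} gives
\[
R(A,B)\le L^2\,2^{h+1}\le2^k\le g.
\]
This proves Theorem \ref{gauss}.

\section{Proof of Theorem \ref{partition}}

In this section implied constants may depend on $c$. Let $\eta$ be the completely additive function with $\eta(p)=L-\log\log p$. We have $\sum_{p\le N}\eta(p)/p=L^2/2+O(L)$, and the Tur\'an--Kubilius inequality gives $\sum_{a\le N}(\eta(a)-L^2/2)^2\ll NL^3$. Hence, for a suitable $K=K(c)$, all but at most $\frac12\min(c,1-c)N$ integers $a\le N$ satisfy
\begin{equation}\label{eta}
|\eta(a)-L^2/2|\le KL^{3/2}.
\end{equation}

For the second assertion, let $A$ consist of $\lceil cN\rceil$ such integers. If $n\le N^2$, then
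\[
\sum_{a\mid n}e^{-\eta(a)}\le\prod_{p^i\|n}\Big(1+\frac{\log p}{\log N}\Big)^i\le e^2 .
\]
So $n$ has at most $\exp(L^2/2+KL^{3/2}+2)$ divisors in $A$, as required.

For the first assertion, let $t$ run over the integers with $2\log L\le t\le L-2\log L$. Say that a prime has \emph{type $t$} if it lies in $(\exp e^t,\exp e^{t+1}]$. The sum of the reciprocals of the primes of type $t$ lies between $1/2$ and $2$. A \emph{random prime of type $t$} is chosen with probability proportional to $1/p$, and all such choices are independent. Put
\[
m_t=\lfloor e^{L-t-1}/L\rfloor,
\]
and let $b$ be the product of $m_t$ random primes of type $t$ for each $t$. Then $\log b\le\sum_tm_te^{t+1}\le\log N$, so $b\in A\cup B$. Interchanging $A$ and $B$ if necessary, we may assume that
\begin{equation}\label{inB}
\PP(b\in B)\ge1/2.
\end{equation}

Let $A'$ be the set of $a\in A$ that satisfy \eqref{eta}, $\Omega(a)\le2L$ and $\Omega(a,\exp(3L^2))\le\sqrt L$. By \eqref{tilt}, the last two conditions exclude $o(N)$ integers, so $\sum_{a\in A'}1/a\ge c/4$. Write $a=a_1a_2$, where $a_2$ collects the prime factors that have a type, and let $n_t$ be the number of those of type $t$, with multiplicity. The factor $a_1$ has at most $\sqrt L$ prime factors below the range of the types, and each prime factor above that range has $\eta(p)\le2\log L$. Hence $\eta(a_1)\ll L^{3/2}$, and
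\begin{equation}\label{profile}
\sum_tn_t(L-t)\ge\eta(a_2)\ge L^2/2-O(L^{3/2}),\qquad\sum_tn_t\le2L.
\end{equation}
There are $e^{O(L)}$ possible vectors $(n_t)$, and $\sum_{a_1\le N}1/a_1\le2e^L$. We may therefore fix $a_1$ and $(n_t)$ so that the sum of $1/a_2$ over the corresponding elements of $A'$ is at least $e^{-O(L)}$. Now let $a_2$ be the product of $n_t$ random primes of type $t$ for each $t$. It takes each possible value $x$ with probability at least $2^{-2L}/x$, so
\begin{equation}\label{inA}
\PP(a_1a_2\in A)\ge e^{-O(L)}.
\end{equation}

Draw a list of $m_t+n_t$ random primes of type $t$ for each $t$, and let $n$ be $a_1$ times the product of all of them. There are $e^{O(L)}$ primes in the lists and each exceeds $\exp(L^2)$, so two coincide with probability at most $\exp(-L^2+O(L))$. Consider a selection of $n_t$ positions from the list of type $t$, for each $t$. By \eqref{inB}, \eqref{inA} and independence, with probability at least $e^{-O(L)}$ the primes are all distinct, $a_1$ times the product of the selected primes lies in $A$, and the product of the others lies in $B$. When the primes are distinct, different selections give different factorizations of $n$. Summing over the selections and using \eqref{profile}, we conclude that
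\[
R(A,B)\ge e^{-O(L)}\prod_t\binom{m_t+n_t}{n_t}\ge e^{-O(L)}\prod_t\Big(\frac{m_t}{2L}\Big)^{n_t}\ge\exp\Big\{\frac{L^2}2-O(L^{3/2})\Big\}.
\]
This completes the proof of Theorem \ref{partition}.

\end{document}
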